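# Black holes in the brane world: A Penrose inequality for time symmetric initial data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an asymptotically sharp Penrose inequality for black holes on a Randall–Sundrum brane. For time symmetric data which are spherical on the brane and have nonnegative matter energy, the mass and the least enclosing area on the brane satisfy $G_4M\ge(1-\epsilon)\sqrt{A/16\pi}$, where $\epsilon\to0$ uniformly as $A/\ell^2\to\infty$. No condition is placed on the Weyl term or on the fall-off in the bulk. Vacuum data given in closed form show that the coefficient is optimal and that $\epsilon$ cannot be set to zero. We also prove that every large stable horizon follows the black string near the brane.

## I. INTRODUCTION

In the second Randall–Sundrum model [1], our universe is a brane of positive tension in a 5D bulk with anti-de Sitter radius $\ell$. Weak gravity on the brane is four dimensional at distances much larger than $\ell$ [2]. Strong gravity is less well understood. The effective equation on the brane contains a projection $E_{\mu\nu}$ of the bulk Weyl tensor [3], which obeys no energy condition and is not determined by local equations on the brane.

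Black holes are the natural test. Chamblin, Hawking and Reall [4] proposed that a horizon resembles the black string near the brane and closes off in the bulk. Shiromizu and Shibata [5] computed time symmetric data with a cigar-shaped apparent horizon. In their example the horizon area on the brane is about $88.6\,G_4^2M^2$, well above the 4D bound $16\pi G_4^2M^2$. They observed that the ratio approaches its 4D value as the mass grows.

Later work supplied more examples. Tanahashi and Tanaka [6] found a three-parameter family of data with arbitrarily large horizons, and Fraser and Eardley [7] studied small ones. Static solutions were constructed numerically, first small [8] and then large [9,10]. For the large ones the area exceeds $16\pi G_4^2M^2$ by about $0.78\,\ell^2$ [10]. These results concern particular solutions. They leave open whether another choice of bulk could support a large horizon with much less mass.

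In 4D gravity this is excluded by the Penrose inequality [11]. Its proofs, including the recent ones beyond time symmetry [12], assume an energy condition, and so do not apply on the brane. Holographically $E_{\mu\nu}$ represents quantum matter [13], which can violate the inequality. Quantum versions have been conjectured [14] and tested on exact solutions with a three dimensional brane [15]. We know of no earlier proof of a Penrose inequality for general data on a four dimensional brane.

In this paper we prove one for time symmetric data which are spherical on the brane. No ansatz is made for the bulk metric. The trend seen in [5] thus becomes a uniform bound on all such data, with an explicit rate. We also prove, for stable horizons in this class, the part of the picture of [4] that concerns the neighborhood of the brane. This behavior was seen numerically for certain data in [6].

## II. FORMULATION AND RESULTS

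Let $\Sigma$ be the part of a time symmetric slice outside the bulk apparent horizon, on one side of the $Z_2$-symmetric brane. We write its metric as

$$h+R^2d\Omega ,\tag{2.1}$$

where $h$ is an arbitrary metric on the two dimensional space $Q$ of symmetry spheres with radius $R>0$. We assume the following.

**(H1)** $\Sigma$ is smooth and metrically complete. $Q$ is homeomorphic to a closed half-plane, and the two halves of its boundary line are the brane and the horizon. This is the topology of the data in [5].

**(H2)** The scalar curvature of $\Sigma$ and the mean curvature of the brane, for the normal pointing out of $\Sigma$, satisfy

$$ {}^{(4)}R\ge-12/\ell^2,\qquad H\ge 3/\ell .\tag{2.2}$$

These are the Hamiltonian constraints for nonnegative matter energy in the bulk and on the brane. Equality holds in vacuum.

**(H3)** The horizon is a minimal hypersurface of finite area which meets the brane orthogonally.

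**(H4)** Let $x\ge0$ be the proper distance from the horizon along the brane. Then $R\to\infty$ as $x\to\infty$, and the ADM mass on the brane,

$$G_4M=\lim_{x\to\infty}\frac R2\Big[1-\Big(\frac{dR}{dx}\Big)^2\Big],\tag{2.3}$$

exists and is finite.

Put $r=\min_xR(x)$ and $A=4\pi r^2$. Thus $A$ is the least area of a symmetry sphere surrounding the black hole on the brane. The minimum is attained at the edge of the bulk horizon, or at an apparent horizon on the brane in the sense of [5].

**Theorem 1.** *There are universal constants $C_0$ and $r_0$ such that all data satisfying (H1)–(H4) with $r\ge r_0\ell$ obey*

$$G_4M\ \ge\ \sqrt{\frac{A}{16\pi}}\;\Big[1-C_0\Big(\frac{\ell}{r}\ln\frac r\ell\Big)^{2/3}\Big].\tag{2.4}$$

The horizon need not be outermost or stable here. For the second result, we call it *stable* if the second variation of its area is nonnegative for compactly supported deformations whose edge slides on the brane. Let $r_H=R(0)$, and let $l$ be the proper distance from the brane along the horizon.

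**Theorem 2.** *There is a universal constant $C$ with the following property. If (H1)–(H3) hold, the horizon is stable and $r_H\ge C\ell$, then*

$$\Big|\ln\frac{R(l)}{r_He^{-l/\ell}}\Big|\le\frac{C\ell}{r_H}e^{2l/\ell}\qquad\text{for}\quad e^{2l/\ell}\le\frac{r_H}{C\ell}.\tag{2.5}$$

The profile $r_He^{-l/\ell}$ is that of the black string. Integrating (2.5) shows that the area of the horizon, counting both sides of the brane, is at least $4\pi\ell r_H^2[1-O((\ell/r_H)\ln(r_H/\ell))]$.

From now on we set $\ell=G_4=1$.

We first give an example which shows that (2.4) is sharp. Take a pure anti-de Sitter bulk,

$$h=\frac{dR^2}{1+R^2}+(1+R^2)\,d\tau^2 .$$

Data with this bulk were treated numerically in [6]. They can be written explicitly by means of the standard first integral for rotational hypersurfaces of constant mean curvature. A brane with $H=3$ extremizes $\int R^2dx-3\int R^2dR\,d\tau$, so $\mu=R^2(1+R^2)\,d\tau/dx-R^3$ is constant along it. Hence

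$$\Big(\frac{dR}{dx}\Big)^2=1-\frac{2\mu}{R}-\frac{\mu^2}{R^4}.$$

For $\mu>0$, start the brane at $\tau=0$ from the positive zero $R=r$ of the right-hand side. Both $R$ and $\tau$ then increase without bound. Let $\Sigma$ be the region $\tau\ge0$ between the axis and the brane. Its inner boundary $\{\tau=0,\ R\le r\}$ is a compact totally geodesic ball, orthogonal to the brane. These are vacuum data satisfying (H1)–(H4), with

$$M=\mu=\frac{r^2}{r+\sqrt{1+r^2}} .\tag{2.6}$$

We see that $2M<r$ for every $r$, so the uncorrected Penrose inequality fails at every size. For large $r$ we have $2M/r=1-1/(4r^2)+\cdots$, so the coefficient in (2.4) cannot be increased. For small $r$ the ratio $2M/r$ tends to zero, so no bound of the 4D form holds for small black holes.

The procedure of the proof is as follows. To each sphere on the brane we attach a bulk surface of least area. Let $\theta(x)$ be the angle by which it leans toward the horizon. For a slowly varying geometry one expects $\theta\simeq R^{-1}dR/dx$, and we use $\theta$ in place of the expansion on the brane.

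1. The second variation of area bounds $d\theta/dx$ from above. The bound improves by a quantity $\mathcal D\ge0$ which measures the departure of the surface from the black string profile. The same calculation proves Theorem 2 (Appendix A).
2. An inequality of Gauss–Bonnet type bounds $\theta$ from both sides by averages of the brane geometry, with an error proportional to $\sqrt{\mathcal D}$ (Appendix B).
3. The gain $\mathcal D$ absorbs this error. A lower bound on an averaged Hawking mass then propagates outward from the horizon (Appendix C).
4. Along a suitable sequence of spheres this mass tends to $M$ (Appendix D).

Several ideas here come from elsewhere. Extremal surfaces ending on the brane compute generalized entropy [16], and Shahbazi-Moghaddam [17] used them to prove a focusing theorem on the brane. Step 2 is related to the weighted two dimensional inequality of Brendle and Hung [18]. Our proof of it uses a special frame, in the spirit of the positive energy proofs of Witten and Nester [19]. The cutoff which removes the need for bulk asymptotics is borrowed from $\mu$-bubble and shielding arguments [20]. Step 3 is modeled on Geroch's monotonicity of the Hawking mass [21].

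## III. SUMMARY

We proved that large black holes on a Randall–Sundrum brane obey the 4D Penrose inequality, up to a relative error which tends to zero uniformly over all time symmetric data satisfying (H1)–(H4). The Weyl term can lower the mass below the 4D bound, as (2.6) shows. If the bulk is complete and its matter has nonnegative energy, it can do so only by a vanishing fraction. We also showed that every large stable horizon follows the black string down to a proper distance $\frac\ell2\ln(r_H/\ell)-O(\ell)$ from the brane, in the sense of (2.5).

We have not evaluated $C_0$ and $r_0$, so the theorem gives no numerical bound for black holes of size comparable to $\ell$. Nor do we claim that the exponent $2/3$ is optimal, since (2.6) only shows that it cannot exceed $2$. Data without time symmetry or spherical symmetry remain to be studied.

## APPENDIX A: MINIMAL SURFACES ENDING ON THE BRANE

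In Appendices A–C, $C$ and $c$ denote positive universal constants. We put $w=\ln R$, and a dot on a function of $R$ means $d/dw$. If $K$ is the Gauss curvature of $h$, the bulk constraint reads

$$K-2\Delta w\ \ge\ 3|\nabla w|^2-6-R^{-2}.\tag{A1}$$

A curve in $Q$ represents a hypersurface of area $4\pi\int R^2dl$, where $l$ is the $h$-length. Minimal hypersurfaces are therefore the geodesics of $\hat h=R^4h$, which we call *minimal curves*. A boundary curve with geodesic curvature $k_g$ and outward normal $\nu$ has $H=k_g+2\partial_\nu w$, and its curvature in $\hat h$ is $H/R^2$.

We call a curve *divergent* if it eventually leaves every compact subset of $Q$. The metric $(1+R^{-2})h$ is complete. Indeed, a divergent curve of finite $h$-length ends on the axis, where $R$ is at most a constant times the remaining length.

### 1. The index form

Define

$$\omega_0=R^{-1}\sqrt{9R^2+3+g},\qquad g=3(1+R^2)^{-3/4},\qquad \lambda=\tfrac16(2\omega_0-\dot\omega_0).$$

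For $R\ge1$ we have

$$0\le\omega_0-3\le\tfrac12R^{-2}+\tfrac12R^{-7/2},\qquad \lambda=1+O(R^{-2}).\tag{A2}$$

For all $R>0$,

$$\omega_0^2-3\lambda^2\ge6+R^{-2}.\tag{A3}$$

To check this, note that $12R^2$ times the difference of the two sides equals

$$4g+2\dot g-\frac{(3+g-\dot g/2)^2}{9R^2+3+g}.$$

With $n=1+R^2$, we have $0<3+g-\dot g/2=3+\frac34n^{-3/4}(7-3/n)\le6$. On the other hand,

$$(4g+2\dot g)(9R^2+3+g)\ge g(1+3/n)(9n-6)\ge27n^{1/4}+9n^{-3/4}\ge36 .$$

This proves (A3).

Let $\Gamma$ be a divergent minimal curve which leaves the brane at radius $R_b\ge1$. In this subsection a prime is $d/dl$. The index form of a normal field of $\hat h$-length $\Phi$ is

$$I(\Phi)=\int_\Gamma R^{-2}\big[\Phi'^2-(K-2\Delta w)\Phi^2\big]dl .$$

We define the *deficit* of $\Gamma$ by

$$\mathcal D=3R_b^4\int_\Gamma R^{-2}\Phi_0^2\,(w'+\lambda)^2dl,\qquad\Phi_0=\exp\Big(-\int_0^l\omega_0\,dl\Big).$$

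**Lemma 1.** *(i) The infimum of $I(\Phi)$ over compactly supported $\Phi$ with $\Phi(0)=1$ is at most $R_b^{-2}\,[\omega_0(R_b)-\mathcal D/R_b^2]$.*

*(ii) If $\varepsilon\ge\sqrt{\mathcal D}/R_b+R_b^{-2}$, then $|\ln(Re^l/R_b)|\le C\varepsilon e^{2l}$ as long as $\varepsilon e^{2l}\le c$.*

*Proof.* (i) Put $t=\int_0^l(6+R^{-2})\,\omega_0^{-1}dl$. By completeness $t\to\infty$ along $\Gamma$. For $t<T$ let

$$N=\coth(T-t),\qquad\Phi=\exp\Big(-\int_0^lN\omega_0\,dl\Big).$$

Since $\omega_0^2\ge\frac32(6+R^{-2})$, we have $\Phi=O((T-t)^{3/2})$. We may thus extend $\Phi$ by zero, and $N\Phi^2\to0$ as $t\to T$.

Add $(R^{-2}N\omega_0\Phi^2)'$ to the integrand of $I$. By (A1) the sum is at most

$$R^{-2}\Phi^2\big[N'\omega_0-N^2(\omega_0^2-3\lambda^2)+6+R^{-2}-3(w'+N\lambda)^2\big].$$

Here $N'\omega_0=(N^2-1)(6+R^{-2})$. By (A3), the bracket is therefore at most $-3(w'+N\lambda)^2$. Integrate, let $T\to\infty$, and apply Fatou's lemma.

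(ii) Suppose that $|\ln(Re^l/R_b)|\le\ln2$ up to a value of $l$ with $\varepsilon e^{2l}\le c\le1/4$. On this interval $R\ge1$ and $\int R^{-2}dl\le Ce^{2l}/R_b^2\le C$, so $\Phi_0^{-1}\le Ce^{3l}$. The Cauchy–Schwarz inequality gives

$$\Big|\int_0^l(w'+1)\,dl\Big|\le\Big(\frac{\mathcal D}{3R_b^4}\int_0^l\frac{R^2}{\Phi_0^2}dl\Big)^{1/2}+\int_0^l|\lambda-1|\,dl\le C\varepsilon e^{2l}.$$

For small $c$ this is less than $\ln2$, so the assumed bound persists by continuity. The curve cannot end in this range, because $R\ge1$ there. ∎

### 2. The contact angle

From here on a prime on a function on the brane is $d/dx$. Let $\theta$ be the angle between $\Gamma$ and the inward normal of the brane, positive when $\Gamma$ leans toward smaller $x$. Slide the foot of $\Gamma$ along the brane at unit $h$-speed, with normal variation $R_b^2\cos\theta\,\Phi$. The first two derivatives of the $\hat h$-length are

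$$R^2\sin\theta,\qquad R^4\cos^2\theta\,I(\Phi)+(R^2)'\sin\theta-R^2H\cos\theta,\tag{A4}$$

evaluated at the foot.

*Proof of Theorem 2.* For the horizon $\theta=0$. Stability, (A4) and Lemma 1(i) give $\mathcal D\le r_H^2(\omega_0-3)\le1$. Now apply Lemma 1(ii) with $\varepsilon=2/r_H$. ∎

For a point of $Q$, let $a$ be the infimum of the $\hat h$-lengths of divergent curves starting there. This function is finite by (H3), and it is 1-Lipschitz for $\hat h$. Its minimum over a small $\hat h$-circle is less than its value at the center by exactly the radius. Hence every point is the start of a maximal curve along which $a$ decreases at unit rate. We call this curve a *ray*.

A ray is divergent and minimizes length between any two of its points. In $\hat h$ the brane is strictly convex, the horizon is geodesic, and their corner is convex. A ray from a brane point $x>0$ is therefore an embedded minimal curve, leaves the brane transversally, and does not meet the boundary again.

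Limits of initial segments of rays are minimizing segments. It follows that $|\theta|$ stays away from $\pi/2$ on compact subsets of $x>0$. Since the corner at $x=0$ is a right angle, it also follows that

$$\limsup_{x\to0}\theta\le0 .\tag{A5}$$

The lengths of the varied rays are smooth upper support functions for $a(x)$. Varying only a short initial segment shows that $a(x)$ is locally semiconcave. By (A4), $a'=R^2\sin\theta$ wherever $a'$ exists. Thus $\theta$ has locally bounded variation, and the singular part of its derivative is nonpositive.

At almost every $x$, $a''$ is at most the second expression in (A4). Lemma 1(i) and $H\ge3$ then give

$$\theta'\le-3+\Big(\omega_0-\frac{\mathcal D}{R^2}\Big)\cos\theta\qquad\text{a.e.},\tag{A6}$$

where $\mathcal D$ is the deficit of the ray from $x$.

## APPENDIX B: BOUNDS ON THE ANGLE FROM THE BRANE GEOMETRY

We now take $r$ large and set

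$$k=\Big(\frac r{\ln r}\Big)^{1/3},\quad b=\sqrt{k^2+3},\quad\gamma=\frac{2k}b,\quad\psi=\arctan\frac b{3R},\quad\omega=\frac3{\cos\psi}.$$

Let $\beta=\Theta(\gamma\psi)$. Here $\Theta$ is a fixed smooth function which is the identity on $[0,\frac14]$, has slope in $[0,1]$, and is at most $\frac12$. Thus $0<\beta\le\frac12$ everywhere, and $\beta=\gamma\psi$ on the brane.

For all $R>0$,

$$P\equiv\omega^2-\tfrac1{12}\big[(\dot\omega-2\omega)^2+\omega^2\dot\beta^2\big]\ge6+R^{-2}.\tag{B1}$$

Indeed, with $S=\sin^2\psi$ we have $\dot\omega=-S\omega$, $\dot\beta^2\le\gamma^2S(1-S)$ and $\gamma^2=4-12/b^2$. Therefore

$$\frac{12(P-6-R^{-2})}{\omega^2}\ge12-(2+S)^2-\gamma^2S(1-S)-8(1-S)-\frac{12S}{b^2}=(\gamma^2-1)S^2\ge0 .$$

### 1. An inequality of Gauss–Bonnet type

**Lemma 2.** *Let $\Omega\subset Q$ be closed and homeomorphic to a closed half-plane. Suppose that its boundary is smooth except at finitely many convex corners, and that $H\ge H_0\ge0$, with $H_0$ constant on each smooth piece. Traverse $\partial\Omega$ in either direction with arclength $s$. Let $\zeta$ solve*

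$$d\zeta/ds=\omega\cos(\zeta-\beta)-H_0\tag{B2}$$

*and decrease by the exterior angle at each corner. If $\zeta=\pi$ at some point, then $\zeta>-\pi$ at all later points.*

*Proof.* Suppose not. The right-hand side of (B2) is negative at $\zeta=\pm\pi$, so $\zeta$ passes from $\pi$ to below $-\pi$ along a compact arc.

*Reduction to a disk.* This passage survives three small changes:

- rounding the corners inside $\Omega$, keeping $H>-1$ and putting $H_0=H$ on the rounded parts;
- adding a small positive constant to the right-hand side of (B2);
- replacing $\omega$ by $N\omega$, with $N$ close to $1$ on the arc.

By completeness there is a smooth proper function $t\ge0$ on $Q$ with $\omega|\nabla t|\le6+R^{-2}$. Fix $T$ so large that $\coth(T-t)$ is close enough to $1$ on the arc. Cut $\Omega$ along a curve in $\{t>T\}$ and round the new corners. This gives a smooth compact disk $\Omega'$ with the arc in its boundary.

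Let $N=\coth(T-t)$ until it reaches a large value. Then let it level off smoothly to a constant, with $0\le dN/dt\le N^2-1$. By (B1),

$$N^2P-\omega|\nabla N|\ge6+R^{-2}.\tag{B3}$$

We take the constant so large that $N\omega\cos\beta+H>0$ on all of $\partial\Omega'$.

Stop $\zeta$ when it first reaches $-\pi$, extend it as $\pi$ modulo $2\pi$ around the rest of $\partial\Omega'$, and smooth it. It then changes by $-2\pi$ in one circuit and satisfies

$$d\zeta/ds>N\omega\cos(\zeta-\beta)-H.\tag{B4}$$

*A differential inequality.* Orient $\Omega'$ so that the circuit is positive, and let $J$ be rotation by $\pi/2$. Rotate the inward normal of $\partial\Omega'$ by the angle $\zeta$. The resulting field has winding number zero, so it extends to a smooth unit vector field $f$ on $\Omega'$. Define

$$Y=f\,{\rm div}f+Jf\,{\rm div}Jf,\qquad Z=-\omega(\cos\beta\,f-\sin\beta\,Jf),\qquad B=NZ-Y-2\nabla w .$$

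The structure equation of the frame is ${\rm div}\,Y=-K$. Also ${\rm div}Z=Z\cdot Y+\dot Z\cdot\nabla w$, where the dot acts on the coefficients of $Z$. Using (A1), completing the square in $\nabla w$, and using (B3), we find

$$\begin{aligned}{\rm div}B+NZ\cdot B&=N^2\omega^2+Z\cdot\nabla N+N(\dot Z-2Z)\cdot\nabla w+K-2\Delta w\\&\ge N^2P-\omega|\nabla N|-6-R^{-2}\ \ge\ 0 .\end{aligned}\tag{B5}$$

On the boundary $Y\cdot\nu=k_g+d\zeta/ds$, so (B4) says that $B\cdot\nu<0$. Both facts hold for every extension $f$.

*Choice of the frame.* Rotate $f$ by an angle $\chi$ which vanishes on $\partial\Omega'$. This replaces $Y$ by $Y-J\nabla\chi$ and $Z$ by $e^{\chi J}Z$. The new $B$ is curl-free if

$$\Delta\chi={\rm curl}\,(Y-Ne^{\chi J}Z).$$

The field in parentheses is bounded independently of $\chi$, and it is continuous in $L^2$ as a function of $\chi\in L^2$. Solving the Dirichlet problem with the right-hand side frozen therefore maps $L^2$ continuously into a bounded subset of $H^1_0$. Schauder's theorem gives a fixed point, and elliptic regularity makes it smooth up to the boundary.

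For this frame $B=\nabla\varphi$, since $\Omega'$ is a disk. By (B5) and the maximum principle, $\varphi$ attains its maximum on the boundary. This contradicts $\partial_\nu\varphi<0$. ∎

### 2. The equation along a minimal curve

Follow a divergent minimal curve $\Gamma$ away from the brane and write $\zeta=\eta-\pi/2$. Equation (B2) with $H_0=0$ becomes

$$d\eta/dl=\omega\sin(\eta-\beta).\tag{B6}$$

The same equation results if we traverse $\Gamma$ toward the brane and write $\zeta=\eta+\pi/2$.

Recall that $\int_\Gamma\omega\,dl=\infty$ and $0<\beta\le\frac12$. A solution which enters $(-\frac\pi2,0]$ thus reaches $-\frac\pi2$, and one which enters $(\frac12,\frac\pi2)$ reaches $\frac\pi2$. By connectedness, some solution stays in $(0,\frac12]$. It is unique, because two such solutions separate exponentially in $\int\omega\,dl$. We call its initial value $\eta_\Gamma>0$. Among initial values in $(-\frac\pi2,\frac\pi2)$, the smaller ones lead to $-\frac\pi2$ and the larger ones to $\frac\pi2$.

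**Lemma 3.** *If $\Gamma$ has deficit $\mathcal D$, then*

$$\eta_\Gamma\ge\frac k{R_b}\Big[1-C\ln R_b\Big(\frac{\sqrt{\mathcal D}}{R_b}+\frac{k^2}{R_b^2}\Big)\Big].\tag{B7}$$

*Proof.* Let $\varepsilon=\sqrt{\mathcal D}/R_b+k^2/R_b^2$, and fix a small $c$ for which Lemma 1(ii) holds. If $\varepsilon>c$, the claim follows from $\eta_\Gamma>0$.

Otherwise define $l_1\le\ln R_b$ by $\varepsilon e^{2l_1}=c$, and put $\alpha=ke^l/R_b$. On $[0,l_1]$ we have $\alpha^2\le\varepsilon e^{2l}\le c$. Lemma 1(ii) gives $\omega=3+O(\alpha^2)$ and $\beta=\frac23\alpha[1+O(\varepsilon e^{2l})]$. Hence, for $0\le\eta\le\alpha$,

$$\omega\sin(\eta-\beta)\le3\eta-2\alpha+C_1\alpha\varepsilon e^{2l},$$

where we may take $C_1>1/c$. The function

$$\bar\eta=\alpha\big[1-C_1\varepsilon(l_1+1-l)e^{2l}\big]$$

satisfies $d\bar\eta/dl=3\bar\eta-2\alpha+C_1\alpha\varepsilon e^{2l}$ and is negative at $l_1$. If $\eta_\Gamma\le\bar\eta(0)$, comparison would force the solution starting from $\eta_\Gamma$ to reach zero. Thus $\eta_\Gamma>\bar\eta(0)$, which gives (B7). ∎

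### 3. The equation along the brane

On the brane we take $H_0=3$. The right-hand side of (B2) is then

$$F(\zeta,R)=-2\omega\sin\frac{\zeta-\beta-\psi}2\,\sin\frac{\zeta-\beta+\psi}2 .$$

We have $\psi\le\beta$ and $\beta+\psi\le(2k+b)/(3R)\le k_*/R$, where $k_*=k+1/(2k)$. Hence

$$F\le-c\,(\zeta-k_*/R)^2\qquad\text{for }k_*/R\le\zeta\le\pi .\tag{B8}$$

Expanding $F=\omega\cos(\zeta-\beta)-3$ gives

$$F=-\frac32\zeta^2+\frac{2k\zeta}R-\frac{k^2-1}{2R^2}+O\big((|\zeta|+k/R)^4\big).\tag{B9}$$

**Lemma 4.** *There are functions $V,W\le k_*/r$ on $x\ge0$ with*

$$V'=F(V,R),\qquad-W'=F(W,R),\qquad V(0)=W(0),$$

*such that every ray $\Gamma$ from a point $x>0$ satisfies*

$$\eta_\Gamma-W\le\theta\le V-\eta_\Gamma .\tag{B10}$$

*Proof.* Let $W_L$ solve the second equation on $[0,L]$ with $W_L(L)=\pi$. Then $W_L\le\pi$ by (B8), and $W_L>-\pi$ by Lemma 2. Hence $W_L$ decreases to a solution $W$ as $L\to\infty$. Define $V$ by its equation and $V(0)=W(0)$. By (B8), $W\le k_*/r$, and then also $V\le k_*/r$.

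The ray divides $Q$ into two half-planes. Traverse the boundary of the outer one inward along the brane, and then down the ray. The exterior angle at the foot is $\pi/2-\theta$, so (B6) starts from $W_L+\theta$. By Lemma 2 this is at least $\eta_\Gamma$. Letting $L\to\infty$ proves the left inequality in (B10).

The same argument, with the horizon in place of the ray, gives $W(0)\ge\eta_{\rm hor}$. For small $\varepsilon>0$, the solution of (B6) on the horizon with initial value $V(0)+\varepsilon$ therefore reaches $\pi/2$. Read backward, it is a solution of (B2) which starts from $\zeta=\pi$, climbs the horizon, and enters the brane with the value $V(0)+\varepsilon$.

Continue this solution along the brane and down the ray, that is, along the boundary of the inner half-plane. The exterior angle at the foot is now $\pi/2+\theta$. Lemma 2 and the limit $\varepsilon\to0$ give $V-\theta\ge\eta_\Gamma$. ∎

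## APPENDIX C: PROPAGATION OF THE MASS BOUND

By (B10) and $W(0)\ge\eta_{\rm hor}$, the sum $V+W$ is positive. Define $\rho$, $u$, $\bar\theta$ and $z$ by

$$V=\frac{k+u}\rho,\qquad W=\frac{k-u}\rho,\qquad\bar\theta=\frac u\rho,\qquad z=\frac\rho R .$$

The functions $\rho$ and $u$ serve as an averaged radius and its slope. Lemma 4 gives

$$\rho\ge r-\frac r{2k^2},\qquad\bar\theta(0)=0,\qquad|\theta-\bar\theta|\le\frac k\rho-\eta_\Gamma .\tag{C1}$$

We compare with a Schwarzschild profile of slowly decreasing mass. Put

$$\delta=\frac{C_0r}{k^2},\qquad m(\rho)=r-\delta+\frac\delta4\sqrt{\frac r\rho},\qquad v=\sqrt{1-\frac m\rho},\qquad\kappa=\rho\frac{dv}{d\rho}-v .$$

We choose $C_0\ge2\times10^4$ below, and then take $r$ large. The constants $C$ do not depend on $C_0$. In the range of $\rho$ given by (C1), we have $\delta/(2r)\le v^2\le1$ and $-1\le m_\rho<0$, where $m_\rho=dm/d\rho$. Consequently

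$$\kappa v=\tfrac12(1-3v^2-m_\rho),\qquad|\kappa v|\le1,\qquad|\kappa|\le k/100 .\tag{C2}$$

**Lemma 5.** *For a suitable $C_0$ and all large $r$,*

$$X\equiv\frac{\theta+\bar\theta}2-\frac{v(\rho)}\rho\le0\qquad\text{for almost all }x>0 .$$

*Proof.* By (A5) and (C1), $X$ is negative near $x=0$. The singular part of its derivative is nonpositive. By Gronwall's inequality it suffices to show that $X'\le\Lambda X$ almost everywhere on the set $0\le\rho X\le1$, for some locally bounded function $\Lambda$.

Take a point of this set, and write

$$u=s+p,\qquad\rho\theta=s-p .$$

Then $s=v+\rho X$ lies in $[0,2]$, and $|p|\le k/2$ by (C1). In particular $|u|,|\rho\theta|\le k$, and $\cos\theta\ge\frac12$. Let

$$\mathcal E=k^4(1+z)^4\rho^{-2}+z^2R^{-3/2}.$$

The difference and sum of the equations for $V$ and $W$, expanded by (B9), give

$$\rho'=u(3-2z)+O(\mathcal E/k),$$

$$\rho^2\bar\theta'=\tfrac12z^2-\tfrac32u^2-\tfrac12k^2(z-1)(z-3)+O(\mathcal E).$$

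Equations (A2) and (A6) give

$$\rho^2\theta'\le\tfrac12z^2-\tfrac32(\rho\theta)^2-\tfrac12z^2\mathcal D+C\mathcal E .$$

Since $\rho^2(v/\rho)'=\kappa\rho'$, we obtain

$$\rho^2X'\le\tfrac12z^2-\tfrac32s^2-\tfrac14k^2(z-1)(z-3)-\kappa(s+p)(3-2z)-\tfrac14z^2\mathcal D+C\mathcal E .$$

Replacing $s$ by $v$ costs a term $\rho^2\Lambda X$. Using (C2), we arrive at

$$\rho^2(X'-\Lambda X)\le\tfrac12m_\rho+\mathcal T-\tfrac14z^2\mathcal D+C\mathcal E,\tag{C3}$$

where

$$\mathcal T=\tfrac12(z^2-1)+2|z-1|+\frac{k|p|}{100}\,|3-2z|-\tfrac14k^2(z-1)(z-3).$$

We show that the right-hand side of (C3) is negative.

*The case $z\ge4$.* Here $(z-1)(z-3)\ge3z^2/16$. With $|p|\le k/2$, this gives $\mathcal T\le-k^2z^2/30$ for large $k$. On the other hand $\mathcal E\le Cz^2(k^4r^{-2}+r^{-3/2})$, which is much smaller.

*The case $z<4$.* Here $z\ln R\le4\ln\rho+1$. Hence (C1) and Lemma 3 give

$$2|p|\le k(1-z+\sigma),\qquad\sigma=C\ln\rho\,\Big(\frac{z\sqrt{\mathcal D}}\rho+\frac{k^2}{\rho^2}\Big).$$

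In particular $z-1\le\sigma$, and the third term of $\mathcal T$ is at most $k^2(1-z+\sigma)/40$.

If $z\le1$, the last term of $\mathcal T$ is at most $-k^2(1-z)/2$, so $\mathcal T\le k^2\sigma/40$. If $1<z<4$, that term is at most $k^2\sigma/2$ and the first two sum to at most $9\sigma/2$. In both cases $\mathcal T\le k^2\sigma$.

Completing the square in $z\sqrt{\mathcal D}$, we find

$$\mathcal T-\tfrac14z^2\mathcal D+C\mathcal E\le C\Big(\frac{k^4\ln^2\rho}{\rho^2}+\rho^{-3/2}\Big)\le\frac C{C_0}\,\frac{\delta\sqrt r}{\rho^{3/2}} .$$

The last step uses $k^4\ln^2r=r\delta/C_0$ and the fact that $\rho^{-1/2}\ln^2\rho$ decreases for large $\rho$. Finally,

$$\tfrac12m_\rho=-\frac{\delta\sqrt r}{16\rho^{3/2}},$$

so it is enough to choose $C_0>16C$. ∎

## APPENDIX D: THE LIMIT AT INFINITY

The data and $k$ are now fixed, and constants may depend on them. By (H4),

$$R'=1-M/R+o(1/R).$$

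We first show that

$$V\le\frac{k+1}R-\frac M{R^2}+o(R^{-2}),\qquad W\le\frac{k-1}R+\frac M{R^2}+o(R^{-2}).\tag{D1}$$

Applying (B8) on $[x/2,2x]$ gives $V,W\le C/R$. Let $q=RV-k$ (upper signs) or $q=RW-k$ (lower signs). Wherever $q$ is bounded, (B9) becomes

$$\pm Rq'=\tfrac12(1-q^2)+(k+q)(\pm R'-q)+O(R^{-2}).$$

For $\varepsilon>0$, insert $q_\varepsilon=\pm(1-M/R)+\varepsilon/R$. The left-hand side then exceeds the right-hand side by $(k\pm1)\varepsilon/R+o(1/R)$. For $q\ge q_\varepsilon$, the $q$-derivative of the explicit terms on the right is at most $-k/2$. Hence, for large $x$,

$$\pm R\,(q-q_\varepsilon)'\le-\tfrac k2(q-q_\varepsilon)\qquad\text{wherever }q>q_\varepsilon .$$

For $V$, the positive part of $q-q_\varepsilon$ therefore decays faster than $1/R$. For $W$, a positive value would grow without bound as $x\to\infty$, contrary to $q\le C$. As $\varepsilon$ is arbitrary, (D1) follows.

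Next put $E=R^2\theta-R+M$. From (B7), (B10) and (D1),

$$|\theta|\le C/R,\qquad|E|\le o(1)+C\sqrt{\mathcal D}\,\ln R .\tag{D2}$$

Equations (A2) and (A6) give, at almost every large $x$,

$$E'\le2R'R\theta-R'+\tfrac12-\tfrac32(R\theta)^2-\tfrac12\mathcal D+CR^{-3/2}\le\frac{C(1+|E|)}R-\frac{\mathcal D}2 .$$

Suppose that $\sqrt{\mathcal D}\ln R$ were bounded below by a positive constant for almost all large $x$. Then (D2) would give

$$E'\le-\frac{\mathcal D}4\le-\frac{c\,(1+E^2)}{\ln^2R}$$

for large $x$. The singular part of $dE$ is nonpositive and $\int^\infty dx/\ln^2R=\infty$. Thus $\arctan E$ would be unbounded below, which is impossible.

We can therefore choose $x_j\to\infty$ at which Lemma 5 holds and $\sqrt{\mathcal D}\ln R\to0$. Along this sequence $E\to0$ by (D2). Moreover

$$V+W\ge2\eta_\Gamma\ge2k/R-o(R^{-2}),$$

so both inequalities in (D1) are equalities up to $o(R^{-2})$. It follows that $\rho=R+o(1)$ and

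$$\theta,\ \bar\theta=\frac1R-\frac M{R^2}+o(R^{-2}),\qquad\frac{v(\rho)}\rho=\frac1R-\frac{r-\delta}{2R^2}+o(R^{-2}).$$

Lemma 5 now gives

$$2M\ge r-\delta=r\Big[1-C_0\Big(\frac{\ln r}r\Big)^{2/3}\Big].$$

Restoring $\ell$ and $G_4$ proves Theorem 1. ∎
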